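\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\G}{\mathscr G}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ZN}{Z^{(N)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the optimal exponent in the failure of cold start sampling for high-dimensional unimodal posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of sampling unimodal posteriors in non-linear regression with $N$ observations, a $\Lambda$-Lipschitz regression map and a prior $\N(0,\Sigma)$ on $\R^D$. Let $I=\log\det(\Id+N\Lambda^2\Sigma)$. For isotropic and Mat\'ern-type priors we construct unimodal posteriors, concentrated near the ground truth, whose bulk no algorithm can reach in fewer than $e^{cI}$ evaluations of the regression map and its derivatives. Nothing is assumed about step-sizes, invariant measure or starting point, and $D=o(N)$ is allowed. The exponent has the optimal order. When $D$ and the eigenvalues of $N\Lambda^2\Sigma$ diverge, the worst-case cost of sampling a unimodal posterior with known mode is $e^{(1/4+o(1))I}$, the square root of the cost for general posteriors.
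\end{abstract}

\section{Introduction}

Bayesian inference in non-linear regression requires samples from a posterior measure on $\R^D$ that is rarely log-concave. For strongly log-concave targets, Markov chain Monte Carlo (MCMC) methods of Langevin type have polynomial cost \cite{D17,DM19}. This remains true in several inverse problems if the chain is started near the ground truth \cite{NW24}, and for some PDEs such a starting point can be computed from the structure of the equation \cite{W26}. It is natural to ask what can be done without this help when the posterior has a single mode.

Bandeira, Maillard, Nickl and Wang \cite{BMNW23} showed that unimodality does not suffice for local methods. For $D/N\simeq\kappa>0$ and two standard Gaussian priors, they built radially symmetric likelihoods with the following property. Every Markov chain that preserves the posterior and takes small steps has \emph{some} starting point from which it needs $e^{cN}$ steps to reach the bulk of the posterior. They asked whether non-local methods can overcome such barriers, and suggested that dimensions $D=o(N)$ may be preferable for avoiding them. Radial examples cannot show that all methods fail, since sampling a radial density is a one-dimensional problem.

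In this article we remove the restrictions on the algorithm, the starting point and the dimension, and we find the resulting cost. For a prior $\N(0,\Sigma)$ and a $\Lambda$-Lipschitz regression map it is governed by
\begin{equation}\label{I}
I=\log\det(\Id+N\Lambda^2\Sigma).
\end{equation}
For both priors of \cite{BMNW23} we prove the following, once $N\Lambda^2$ is large enough relative to the prior precision.
\begin{itemize}
\item[$(i)$] There are unimodal posteriors, concentrated near the ground truth, whose bulk is reached by no algorithm in fewer than $e^{cI}$ evaluations of the regression map (Theorems \ref{a}--\ref{c}).
\item[$(ii)$] Up to the value of $c$ this is optimal: $e^{13I}$ evaluations always suffice (Theorem \ref{upper}).
\item[$(iii)$] If $D$ and the eigenvalues of $N\Lambda^2\Sigma$ diverge, the optimal constant for unimodal posteriors with known mode is $1/4$. For general posteriors it is $1/2$ (Theorem \ref{sharp}).
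\end{itemize}
For example, with prior $\N(0,\Id/D)$, $\Lambda=1$, $D\to\infty$ and $D=o(N)$, the worst-case cost for unimodal posteriors is
\[
(N/D)^{(1/4+o(1))D},
\]
which is super-polynomial in $N$ however slowly $D$ grows. So neither non-local methods nor moderate dimensions remove the bottleneck in general. We also show that it survives, unless $\mathrm{NP}=\mathrm{RP}$, when the algorithm can read a program for the regression map.

The closest earlier result on general algorithms is due to Chak \cite{C24}. He proves that exponentially many evaluations in the dimension are needed for densities $e^{-U}$ with bounded Hessian and $\ip{x}{\nabla U(x)}\ge\alpha|x|^2$, which are unimodal. Exponential hardness of unimodal targets as such is therefore known. What is new here is the optimal exponent, with matching algorithms, and that it is attained by concentrated posteriors in the regression model. The method of hiding a perturbation in one of many regions is also used in \cite{GLR18,C24,HZ25}. Without unimodality, He and Zhang \cite{HZ25} determine the order of the exponent for log-smooth targets with bounded second moment. Talwar \cite{T19} shows that sampling can be NP-hard when optimisation is easy. On the algorithmic side, rejection sampling from one-dimensional unimodal laws is studied in \cite{CGLLR22}, and the cost of importance sampling in \cite{APSS17,CD18}. The square root in $(iii)$ is reminiscent of Aldous' theorem on local search \cite{A83}.

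We do not determine the leading constant when the smallest eigenvalue of $N\Lambda^2\Sigma$ stays bounded. For covariances other than the two considered here, our upper and lower bounds need not match. As in \cite{BMNW23}, the hard regression maps are constructed for the purpose and do not come from a PDE.

\section{A hidden cone: an illustrative example}

Write $\theta=r\omega$ with $r=|\theta|$, and fix a unit vector $u$. Let $q(\omega)$ be a smooth increasing function of $|\omega-u|$, equal to $1/100$ for $|\omega-u|\le1/4$ and to $1$ for $|\omega-u|\ge1/2$. For the regression map $\theta\mapsto rq(\omega)$, ground truth $0$ and prior $\N(0,\Id/D)$, the posterior with averaged log-likelihood has density proportional to
\[
\exp\{-r^2(D+Nq(\omega)^2)/2\}.
\]
It decreases along every ray from the origin, and $\omega$ has density proportional to $(D+Nq(\omega)^2)^{-D/2}$. The cap $|\omega-u|\le1/4$ has measure at least $12^{-D}$. Hence, for $N\ge10^4D$, the cone $|\omega-u|\le 1/2$ carries all but $12^D(2\cdot10^{-4})^{D/2}\le5^{-D}$ of the mass. Outside this cone the density is radial and says nothing about $u$. An algorithm must therefore find the cone by blind search, which for random $u$ succeeds with probability at most $2^{-(D-1)}$ per attempt. This gives a bound $e^{cD}$ of the kind proved in \cite{C24}.

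The following heuristic indicates how narrow the cone can be made. Put $\rho=N\Lambda^2/D$. A $\Lambda$-Lipschitz regression map can carve features of width about $\rho^{-1/2}$ into the posterior, and no finer ones. Suppose the visible peak at the origin has radius $r_0$, and the cone has aperture $\phi$ and length one. Where the cone leaves the peak its width is $\phi r_0$, so we need $\phi r_0\gtrsim\rho^{-1/2}$. The far end of the cone is lower than the mode, so it can outweigh the peak only if it is wider, that is, if $\phi\gtrsim r_0$. The best choice is $\phi\approx r_0\approx\rho^{-1/4}$, and blind search then costs $\rho^{D/4}$. We shall realise this picture up to logarithms and prove that no other unimodal landscape has a larger exponent.

\section{Main results for non-linear regression with Gaussian priors}

We observe $\ZN=(Y_i,X_i)_{i=1}^N$, where
\begin{equation}\label{model}
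Y_i=\G(\theta_0)(X_i)+\varepsilon_i,\qquad \varepsilon_i\sim\N(0,1).
\end{equation}
The $X_i$ are uniform on a bounded set $\mathcal X\subset\R^d$ of unit volume, and all $X_i,\varepsilon_i$ are independent. Put
\[
\ell_N(\theta)=-\frac12\sum_{i=1}^N|Y_i-\G(\theta)(X_i)|^2,\qquad \ell(\theta)=\E_{\theta_0}\ell_N(\theta).
\]
The prior is $\Pi=\N(0,\Sigma)$, with $\Sigma=\mathrm{diag}(\lambda_1,\dots,\lambda_D)$ and $\lambda_1\ge\dots\ge\lambda_D>0$. The posterior is $d\Pi(\theta|\ZN)\propto e^{\ell_N(\theta)}d\Pi(\theta)$, with Lebesgue density $\pi(\cdot|\ZN)$. We call it \emph{unimodal} if all sets $\{\pi(\cdot|\ZN)>t\}$ are connected. The two priors of \cite{BMNW23} are
\[
a)\ \lambda_j=1/D,\qquad\qquad b)\ \lambda_j=j^{-2\alpha/d},\ \ \alpha>d/2,
\]
and in case b) we set $b=\alpha/d-1/2$. We write $|\theta|_\Sigma^2=\theta^T\Sigma^{-1}\theta$, and $B(\theta,s)$ is the closed Euclidean ball.

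Given $\Lambda>0$, let $S=N\Lambda^2$ and let $I$ be as in \eqref{I}. Denote by $\mathfrak M$ the class of models $(\G,\theta_0)$ such that
\[
\|\G(\theta)-\G(\tilde\theta)\|_\infty\le\Lambda|\theta-\tilde\theta|\quad\text{for all }\theta,\tilde\theta\in\R^D,\qquad |\theta_0|_\Sigma^2\le I .
\]

\begin{definition}\label{alg}
An \emph{algorithm} knows $N,\Lambda,\Sigma$ and the data, and queries points $\vartheta_1,\vartheta_2,\dots\in\R^D$. The answer to a query $\vartheta$ is the function $\G(\vartheta)$, together with all derivatives of $\G$ that exist at $\vartheta$. Each query, including the first, is an arbitrary measurable function of the data, a random seed and the earlier answers. The hitting time of a set $B$ is $\tau_B=\inf\{n:\vartheta_n\in B\}$.
\end{definition}

Computation between queries is free. The definition covers every method that works by evaluating the likelihood and its derivatives.

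\subsection{Hardness examples for arbitrary algorithms}

Our examples are built on a block $J\subset\{1,\dots,D\}$ of $k$ coordinates. Put
\begin{equation}\label{block}
z=z(\theta)=\big(\theta_j/\sqrt{k\lambda_j}\big)_{j\in J},\qquad \rho=S\min_{j\in J}\lambda_j,\qquad \gamma=192(\log\rho)^{3/2}\rho^{-1/4}.
\end{equation}
For $u\in\mathbb S^{k-1}$ and $0<s<1$ define the cone
\[
\C_u(s)=\{\theta:\ tz(\theta)\in B(u,s)\text{ for some }t>0\}.
\]
We write $\sigma$ for the uniform probability measure on $\mathbb S^{k-1}$, and $\Pr_u$ for the joint law of data and algorithm in the model indexed by $u$. Limits are taken as $k\to\infty$, the other parameters may vary with $k$, and all statements are uniform in $u$.

For prior a) we take $J=\{1,\dots,D\}$, so that $z=\theta$ and $\rho=N\Lambda^2/D$.

\begin{theorem}\label{a}
There is an absolute constant $\rho_0$ with the following property. Consider prior a), and let $D\to\infty$ and $\rho\ge\rho_0$. Then there are models $(\G_u,\theta_0)\in\mathfrak M$, indexed by $u\in\mathbb S^{D-1}$ and with $\theta_0=u$, such that the following hold.

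\textbf{i)} We have $\sup_\theta\|\G_u(\theta)\|_\infty\le10\sqrt{I/N}$. The function $\ell$ is $C^\infty$, Lipschitz, and strongly concave near $\theta_0$. Every point is joined to $\theta_0$ by a path along which $\ell$ strictly increases.

\textbf{ii)} With probability tending to one,
\[
\ip{\theta}{\nabla\log\pi(\theta|\ZN)}\le-\tfrac12|\theta|_\Sigma^2\qquad\text{for all }\theta\ne\theta_0 .
\]
In particular the posterior density strictly decreases along every ray from the origin.

\textbf{iii)} $\Pi\big(\C_u(\gamma)\cap B(\theta_0,\gamma+D^{-1/3})\,\big|\,\ZN\big)\to1$ in probability.

\textbf{iv)} For every algorithm, every $T\ge1$ and every $s\in[\gamma,1)$,
\begin{equation}\label{hit}
\int\Pr\nolimits_u\big(\tau_{\C_u(s)}\le T\big)\,d\sigma(u)\le Ts^{k-1}.
\end{equation}
\end{theorem}

The choice $s=\gamma$ shows that reaching the bulk takes $\rho^{(1/4-o(1))D}$ queries as $\rho\to\infty$. Since $B(\theta_0,s)\subset\C_u(s)$, it takes exponentially many queries even to come within $0.99$ of $\theta_0$, although the prior mean is at distance $1$. If $D/N\to\kappa>0$, then for any $K$ a suitable constant $\Lambda$ gives uniformly bounded maps $\G_u$ and hitting times exceeding $e^{KN}$.

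For prior b) we use a block of frequencies with comparable variances.

\begin{theorem}\label{b}
Consider prior b) and fix $\eta>0$. There are $\rho_1\geq\rho_0$ and $c>0$, depending only on $\eta,\alpha,d$, with the following property. Let $\min(D,S)\to\infty$ and
\[
k=\big\lfloor\tfrac12\min\{D,(S/\rho_1)^{d/2\alpha}\}\big\rfloor,\qquad J=\{k+1,\dots,2k\}.
\]
Then there are models $(\G_u,\theta_0)\in\mathfrak M$, indexed by $u\in\mathbb S^{k-1}$ and with $2^{-\alpha/d}k^{-b}\le|\theta_0|\le k^{-b}$, such that parts \textbf{i)} and \textbf{ii)} of Theorem \ref{a} hold, and moreover:

\textbf{iii)} $\Pi\big(\C_u(\gamma)\cap B(\theta_0,\eta k^{-b})\,\big|\,\ZN\big)\to1$ in probability.

\textbf{iv)} The bound \eqref{hit} holds for every algorithm. We have $\gamma^{k-1}\le e^{-cI}$, and $\C_u(1/2)$ contains $B(\theta_0,2^{-\alpha/d-1}k^{-b})$.
\end{theorem}

The scaling of \cite{BMNW23} is $D\simeq\kappa N$ and $\Lambda=N^b$. Then $k\asymp I\asymp N$ and $\G_u$ is uniformly bounded. With $\Lambda=1$ and $D\ge N^{d/2\alpha}$ we get $I\asymp N^{d/2\alpha}$.

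In these examples the posterior mode lies away from the ground truth. This cannot be avoided if the target is a ball around $\theta_0$, because an inequality like \textbf{ii)} lets gradient ascent find the mode. The next theorem keeps $\theta_0=0$ and the monotonicity properties used in \cite{BMNW23}, giving up only radial symmetry. It shows that even a start at the ground truth does not help.

\begin{theorem}\label{c}
In the setting of Theorem \ref{a} put $R=1$, and in that of Theorem \ref{b} put $R=k^{-b}$. There are models $(\G_u,0)\in\mathfrak M$, $u\in\mathbb S^{k-1}$, such that the following hold.

\textbf{i)} Part \textbf{i)} of Theorem \ref{a} holds, and $\ell$ strictly decreases along every ray from $\theta_0=0$.

\textbf{ii)} With probability tending to one, $\ell_N$ and $\pi(\cdot|\ZN)$ strictly decrease along every such ray outside $B(0,Rk^{-1/3}/\log\rho)$.

\textbf{iii)} $\Pi\big(\C_u(\gamma)\cap B(0,R/\sqrt{\log\rho})\,\big|\,\ZN\big)\to1$ in probability.

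\textbf{iv)} The bound \eqref{hit} holds for every algorithm.
\end{theorem}

\subsection{The optimal exponent}

A \emph{sampler} is an algorithm that stops and outputs a point. We write $\TV$ for the total variation distance between the posterior and the law of the output given the data. The following bounds hold for every $\Sigma$ and use no derivatives of $\G$.

\begin{theorem}\label{upper}
\textbf{i)} There is a sampler making $\lceil e^{13I}\rceil$ queries such that $\E_{\theta_0}\TV\le3e^{-I}$ for all models in $\mathfrak M$.

\textbf{ii)} There are absolute constants $L_0,C$ with the following property. If $S\lambda_D\ge1$ and $I\ge L_0D$, there is a sampler which, given a maximiser of $\pi(\cdot|\ZN)$, makes at most
\[
\exp\{I/4+CD\log(I/D)\}
\]
queries and satisfies $\E_{\theta_0}[\TV\cdot1\{\text{the posterior is unimodal}\}]\le5e^{-D}$ for all models in $\mathfrak M$.
\end{theorem}

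Let $\mathfrak U\subset\mathfrak M$ consist of the models whose posterior is unimodal with probability at least $9/10$. Let $T_{\mathfrak U}$ be the least $T$ such that some sampler, given a maximiser of the posterior density, makes at most $T$ queries and has $\E_{\theta_0}\TV\le1/3$ throughout $\mathfrak U$. Define $T_{\mathfrak M}$ in the same way for $\mathfrak M$, with no maximiser given.

\begin{theorem}\label{sharp}
\textbf{i)} In the settings of Theorems \ref{a} and \ref{b}, $\log T_{\mathfrak U}\asymp I$.

\textbf{ii)} For either prior, if $D\to\infty$ and $S\lambda_D\to\infty$, then
\[
\log T_{\mathfrak U}=\big(\tfrac14+o(1)\big)I,\qquad\log T_{\mathfrak M}=\big(\tfrac12+o(1)\big)I .
\]

\textbf{iii)} For prior a) and $\Lambda=1$, whenever $D\to\infty$ and $N^2/D\to\infty$,
\[
\log T_{\mathfrak U}\asymp D\log(1+N^2/D^2).
\]
\end{theorem}

Part \textbf{iii)} covers all remaining ratios $D/N$ of interest: its proof shows that $T_{\mathfrak U}$ is bounded when $N^2=O(D)$.

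\subsection{Implications for common MCMC methods}

By Markov's inequality, \eqref{hit} shows that any given algorithm fails for all but an exponentially small fraction of directions $u$. This applies, for instance, to zig-zag and Gibbs samplers. Some averaging is needed, since an algorithm could have one particular $u$ built in. For most methods in use, however, a single model suffices.

Let an orthogonal map $O$ of $\R^k$ act on $\theta$ by rotating $z(\theta)$ and fixing the other coordinates. Call an algorithm \emph{equivariant} if replacing $(\G,\vartheta_1)$ by $(\G\circ O^{-1},O\vartheta_1)$ turns the law of $(\vartheta_n)$ into that of $(O\vartheta_n)$. When preconditioned by the prior covariance, the following are equivariant for any step-size: pCN, MALA, Hamiltonian Monte Carlo, the bouncy particle and boomerang samplers, and parallel tempering built on these.

\begin{corollary}\label{equi}
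Fix any one of the models $\G_u$ of Theorems \ref{a}--\ref{c}, and let $s\in[\gamma,1/2)$. Let $\vartheta_1$ be any point such that $z(\vartheta_1)$ is zero or makes an angle in $[\pi/6,5\pi/6]$ with $u$. Then every equivariant algorithm started at $\vartheta_1$ satisfies $\Pr_u(\tau_{\C_u(s)}\le T)\le T(2s)^{k-2}$.
\end{corollary}

The excluded starting points have prior mass at most $2^{2-k}$. Finally, the difficulty does not come only from treating $\G$ as a black box.

\begin{corollary}\label{np}
Consider prior a), with $D=N$ and $\Lambda$ a sufficiently large constant. Suppose a randomised polynomial-time algorithm receives the data and a program that evaluates $\G$ to $p$ digits in time polynomial in $D$ and $p$. Suppose it outputs a point of $B(\theta_0,2\gamma)$ with probability at least $1/2$ for all models satisfying parts \textbf{i)}--\textbf{iii)} of Theorem \ref{a}, with $C^2$ in place of $C^\infty$. Then $\mathrm{NP}=\mathrm{RP}$.
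\end{corollary}

\section{Proofs of the main theorems}

Sections \ref{s:G}--\ref{s:hit} treat an arbitrary covariance and an arbitrary block $J$ with $\rho\ge\rho_0$. The absolute constant $\rho_0$ is increased finitely many times without comment. Section \ref{s:abc} deduces the hardness results, and Sections \ref{s:upper} and \ref{s:sharp} prove their optimality. Elementary volume estimates are collected in the Appendix.

\subsection{The choice of $\G$}\label{s:G}

Write $z=r\omega$ with $r=|z|$, and put $\psi=|\omega-u|$ and $\theta'=(\theta_j)_{j\notin J}$. Under the prior, $z\sim\N(0,\Id/k)$, and $r,\omega,\theta'$ are independent. Note that $k\log\rho\le I$. Set
\[
A=4\sqrt{\log\rho},\qquad\phi=A^2\rho^{-1/4},\qquad r_0=\rho^{-1/4}/A,\qquad\delta=\sqrt{I/S},
\]
so that $\gamma=3A\phi$. We may assume $\gamma\le\rho^{-1/5}$.

Fix a smooth function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, strictly increases in between, and satisfies $\chi'\le2$ and $\chi(s)+\chi(1-s)=1$. Let $\mu(s)=\int_0^s(1-\chi(y-\frac12))dy$. Then $\mu$ is concave, $\mu(s)=s$ on $[0,\frac12]$, $\mu$ strictly increases on $[0,\frac32]$, and $\mu=1$ afterwards. Put
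\[
t(r)=\frac{r^2}{1+r^2},\qquad a(r)=A+t(r),\qquad H(z)=a(r)\,\mu\Big(\frac{\psi}{\phi\,a(r)}\Big).
\]
Thus $H$ is a smoothed version of $\min(\psi/\phi,a)$. Since $0\le\mu(s)-s\mu'(s)\le1$, as a function of $(r,\psi)$ it satisfies
\begin{equation}\label{H1}
0\le\partial_rH\le1,\qquad0\le\partial_\psi H\le1/\phi,\qquad H\le\min(\psi/\phi,A+1).
\end{equation}
Moreover,
\begin{equation}\label{H2}
H=\psi/\phi\ \text{ if }H<A/2\text{ or }\psi<A\phi/2,\qquad\quad H=a(r)\ \text{ if }\psi\ge\tfrac32\phi\,a(r).
\end{equation}
The last case includes all $\psi>\gamma$. We use one of two radial profiles,
\[
h_1(r)=\tfrac1{100}\big(1-\chi(r/r_0)^2q(r)\big),\quad q(r)=\frac{4r^2}{(1+r^2)^2},\qquad\text{or}\qquad h_0(r)=A^2t(Ar).
\]
With $h\in\{h_0,h_1\}$ define
\begin{equation}\label{f}
w(z)=h(r)+\chi(r/r_0)^2H(z)^2,\qquad W(\theta')=8I\,t\Big(\frac{|\theta'|}{6\delta}\Big),\qquad f=\sqrt{kw+W},
\end{equation}
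where $w(0)=h(0)$. Let $\G_u(\theta)$ be the constant function $f(\theta)/\sqrt N$ on $\mathcal X$.

The function $f$ has exactly one zero, which we take as $\theta_0$. For $h_1$ it is the point $z=u$, $\theta'=0$, and for $h_0$ it is the origin. In both cases $|\theta_0|^2_\Sigma\le k\le I$ and $Y_i=\varepsilon_i$. Hence, with $\xi=N^{-1/2}\sum_i\varepsilon_i\sim\N(0,1)$,
\begin{equation}\label{lik}
\ell_N=-\tfrac12(f-\xi)^2+\text{const},\qquad\ell=-\tfrac12f^2-\tfrac N2 .
\end{equation}

We record some facts about $h_1$. We have $|q'(r)|\le8r/(1+r^2)^2$. The derivative of $\chi(r/r_0)^2$ is at most $4/r_0$ and is supported in $r\le r_0$, where $q\le4rr_0$. Therefore
\begin{equation}\label{h1}
|h_1'(r)|\le0.24\,r\ \text{ for all }r,\qquad h_1\ge\tfrac1{400}\ \text{ for }r\le r_0,\qquad\sqrt{h_1(r)}=\frac{|1-r^2|}{10(1+r^2)}\ \text{ for }r\ge r_0 .
\end{equation}
It follows that $\sqrt{h_1}$ is $1$-Lipschitz. For $r\ge r_0$ we also get $|rh_1'|\le\sqrt{h_1}/5$ and $h_1\le(r-1)^2/50$.

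\begin{lemma}\label{reg}
For both profiles, $(\G_u,\theta_0)\in\mathfrak M$ and part \textbf{i)} of Theorem \ref{a} holds. For $h_0$, the function $f$ strictly increases along every ray from the origin.
\end{lemma}

\begin{proof}
\emph{Size and Lipschitz constant.} We have $f^2\le5kA^2+8I\le88I$. By \eqref{H1}, together with $|\nabla_z\psi|\le1/r$ and $\chi(r/r_0)\le2r/r_0$, the function $\chi(r/r_0)H$ has Lipschitz constant in $z$ at most
\[
\frac{2(A+1)}{r_0}+1+\frac2{\phi r_0}=2A(A+1)\rho^{1/4}+1+\frac{2\sqrt\rho}A .
\]
The function $\sqrt h$ is $A^2$-Lipschitz. So $\sqrt w$ is $\frac12\sqrt\rho$-Lipschitz in $z$, and by \eqref{block} $\sqrt{kw}$ is $\frac12\sqrt S$-Lipschitz in $\theta$. The Lipschitz constant of $\sqrt W$ is at most $\sqrt{8I}/(6\delta)\le\frac12\sqrt S$. Hence $\G_u$ is $\Lambda$-Lipschitz. Since $f$ is bounded, $\ell$ is Lipschitz too.

\emph{Smoothness.} The function $H^2$ is smooth for $z\ne0$, because near the axis it equals $(2-2\ip\omega u)/\phi^2$. Its derivatives grow polynomially in $1/r$, while $\chi$ is flat at $0$. So $\chi^2H^2$ is smooth and vanishes to infinite order at $z=0$, and $\ell$ is smooth.

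\emph{Curvature.} The Hessian of $w$ at its zero is $\frac1{50}uu^T+2\phi^{-2}(\Id-uu^T)$ for $h_1$, and $2A^4\Id$ for $h_0$. The Hessian of $W$ at $0$ is also positive definite.

\emph{Monotonicity.} For $h_0$, all terms in \eqref{f} are non-decreasing along rays, and $h_0$ and $W$ strictly increase. For $h_1$ we describe a path along which $f$ strictly decreases. First shrink $\theta'$ to $0$. If $z\neq0$ and $\psi\le\frac32\phi a(r)$, rotate $z$ to the axis $\R_+u$ at fixed $r$. If $\psi>\frac32\phi a(r)$, move $z$ radially to $0$. On that segment
\[
w=\tfrac1{100}+\chi(r/r_0)^2\big(a^2-q/100\big),
\]
and the last bracket is positive and increasing in $r$, because $(a^2)'\ge4Ar/(1+r^2)^2$. Finally, move along the axis to $u$. There $w=h_1$, which strictly decreases on $[0,1]$ and strictly increases on $[1,\infty)$.
\end{proof}

\begin{lemma}\label{mono}
Let $h=h_1$. On the event $|\xi|\le\sqrt k/20$, the inequality in part \textbf{ii)} of Theorem \ref{a} holds.
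\end{lemma}

\begin{proof}
Write $\partial=\ip\theta\nabla$. By \eqref{lik},
\[
-\partial\log\pi(\theta|\ZN)=|\theta|_\Sigma^2+(f-\xi)\partial f .
\]
Since $kr^2\le|\theta|_\Sigma^2$, it suffices to show that $(f-\xi)\partial f\ge-kr^2/2$ wherever $f>0$.

Suppose $f\ge\sqrt k/20$. Then $(f-\xi)\partial f=\frac12(1-\xi/f)\,\partial(f^2)$, and $0\le1-\xi/f\le2$. The terms $\chi^2H^2$ and $W$ are non-decreasing along rays, so $\partial(f^2)\ge krh_1'\ge-0.24\,kr^2$. This gives the claim.

Suppose $0<f<\sqrt k/20$. Then $h_1<1/400$, so $r^2>1/3$ by \eqref{h1}. Also $H<1/20$, so $\partial H=0$ by \eqref{H2}. Using $0\le\partial W\le2W$ we get
\[
|\partial(f^2)|\le k\sqrt{h_1}/5+2W\le\sqrt kf/5+2f^2 .
\]
Thus $|\partial f|\le\sqrt k/10+f\le3\sqrt k/20$. As $|f-\xi|\le\sqrt k/10$, we obtain $(f-\xi)\partial f\ge-0.015\,k\ge-0.045\,kr^2$.
\end{proof}

\subsection{Bounds for posterior mass}

Suppose $f^2=F_0+F$ with $F_0,F\ge0$. Then $0\le f-\sqrt{F_0}\le\sqrt F$ and $|\xi|\sqrt F\le F/4+\xi^2$, so
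\[
F/4-\xi^2\le\tfrac12(f-\xi)^2-\tfrac12(\sqrt{F_0}-\xi)^2\le3F/4+\xi^2 .
\]
Now let $\nu$ be the prior, possibly conditioned on some variables or events, and suppose that $F_0$ is constant under $\nu$. By the last display, the posterior under the same conditioning gives a set $E$ probability at most
\begin{equation}\label{comp}
e^{2\xi^2}\int_Ee^{-F/4}d\nu\Big/\int e^{-3F/4}d\nu .
\end{equation}

\begin{lemma}\label{mass}
With posterior probability at least $1-e^{2\xi^2}(e^{-k}+e^{-I/2}+6k^{-1/3})$, we have $\theta\in\C_u(\gamma)$, $|\theta'|\le6\delta$, and
\[
|z-u|\le\gamma+k^{-1/3}\quad\text{if }h=h_1,\qquad\qquad r\le1/A\quad\text{if }h=h_0 .
\]
\end{lemma}

\begin{proof}
\emph{The direction.} Condition on $\theta'$ and apply \eqref{comp} with $F=kw$. On the set $\{r\le A^{-2},\psi\le\phi\}$ we have $w\le2$. By Lemma \ref{vol} the denominator is therefore at least
\[
e^{-3k/2}\cdot\tfrac12A^{-2k}(\phi/3)^k\ge(\rho^{-1/4}/30)^k .
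\]
For $E=\{r\le r_0\}\cup\{w\ge A^2/4\}$ the numerator is at most
\[
(2r_0)^k+e^{-kA^2/16}=(2\rho^{-1/4}/A)^k+\rho^{-k}.
\]
The ratio is at most $(60/A)^k+(30\rho^{-3/4})^k\le e^{-k}$. Outside $E$ we have $\chi(r/r_0)=1$ and $H<A/2$. By \eqref{H2} this gives $\psi<A\phi/2<\gamma$, so $\theta\in\C_u(\gamma)$. If $h=h_0$, then also $t(Ar)<1/4$, whence $r\le1/A$.

\emph{The other coordinates.} Condition on $z$ and take $F=W$. Since $W\le\frac29S|\theta'|^2$, the denominator is at least $\prod_j(1+S\lambda_j/3)^{-1/2}\ge e^{-I/2}$. On $\{|\theta'|>6\delta\}$ we have $W\ge4I$, so the numerator is at most $e^{-I}$.

\emph{The radius, for $h_1$.} Condition on $\theta'$, on a direction $\omega$ with $\psi<A\phi/2$, and on $r>r_0$. Then $H=\psi/\phi$ is constant, and we may take $F=kh_1\le k(r-1)^2/50$. Under the prior, $\E(r-1)^2\le\E(r^2-1)^2=2/k$. Thus $|r-1|\le2/\sqrt k$ has probability at least $1/2$, and for large $k$
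\[
\E\big[e^{-3kh_1/4}1\{r>r_0\}\big]\ge1/3,\qquad\Pi(|r-1|>k^{-1/3})\le2k^{-1/3}.
\]
So \eqref{comp} bounds the conditional probability of $|r-1|>k^{-1/3}$ by $6e^{2\xi^2}k^{-1/3}$. It remains to note that $|z-u|\le|r-1|+\psi$.
\end{proof}

\subsection{Bounds for hitting times}\label{s:hit}

Let $\G_*$ be defined by \eqref{f} with $a(r)$ in place of $H$. It does not depend on $u$. If $\theta\notin\C_u(\gamma)$, then $\G_u$ and $\G_*$ give the same answer at $\theta$. Indeed, if $z\ne0$ then $\psi>\gamma$, and the two maps coincide near $\theta$ by \eqref{H2}. If $z=0$, their squares agree to infinite order at $\theta$. This suffices where $f>0$. At the remaining point, $\theta=0$ with $h=h_0$, both maps vanish and neither is differentiable.

\begin{lemma}\label{hide}
Consider models $(\G_u,\theta_0(u))$ with $\G_u(\theta_0(u))=0$, and let $s<1$. Suppose that for every $u$, the map $\G_u$ gives the same answers outside $\C_u(s)$ as a fixed map $\G_*$. Then \eqref{hit} holds for every algorithm and every $T$.
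\end{lemma}

\begin{proof}
The law of the data does not depend on $u$. Fix the data and the seed, and let $\vartheta_1^*,\dots,\vartheta_T^*$ be the queries made when the answers come from $\G_*$. If none lies in $\C_u(s)$, then by induction the algorithm makes the same queries with $\G_u$. Hence
\begin{equation}\label{couple}
\{\tau_{\C_u(s)}\le T\}\subset\bigcup_{n\le T}\{\vartheta_n^*\in\C_u(s)\}.
\end{equation}
The points $\vartheta_n^*$ do not depend on $u$. A fixed point $\theta$ lies in $\C_u(s)$ only if $z(\theta)\neq0$ and $u$ makes an angle at most $\arcsin s$ with $z(\theta)$. By Lemma \ref{vol}, such $u$ have measure at most $s^{k-1}$.
\end{proof}

\subsection{Proofs of the hardness results}\label{s:abc}

\begin{proof}[Proof of Theorem \ref{a}]
Take $J=\{1,\dots,D\}$ and $h=h_1$, so that the term $W$ is absent. The four parts are Lemmas \ref{reg}, \ref{mono}, \ref{mass} and \ref{hide}.
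\end{proof}

\begin{proof}[Proof of Theorem \ref{b}]
Take $h=h_1$. Here $\rho=S(2k)^{-2\alpha/d}\ge\rho_1$, and $2^{-\alpha/d}k^{-b}\le\sqrt{k\lambda_j}\le k^{-b}$ for $j\in J$. This gives the bounds on $|\theta_0|$ and the inclusion in \textbf{iv)}. Parts \textbf{i)}, \textbf{ii)} and the bound \eqref{hit} follow as before. Since $2\alpha/d>1$,
\begin{equation}\label{Imat}
I\le\int_0^\infty\log(1+Sx^{-2\alpha/d})\,dx=C_{\alpha,d}\,S^{d/2\alpha}=2C_{\alpha,d}\,k\rho^{d/2\alpha}.
\end{equation}
Hence $\delta^2\le2C_{\alpha,d}\,\rho^{d/2\alpha-1}k^{-2b}$, and for $\rho_1$ large we have $6\delta\le k^{-b}/A^2$. Lemma \ref{mass} then confines the posterior to
\[
|\theta-\theta_0|\le k^{-b}(\gamma+k^{-1/3}+A^{-2}).
\]
This proves \textbf{iii)} for $\rho_1$ large.

As $\gamma\le\rho^{-1/5}$, it remains to show that $I\lesssim k\log\rho$. If $k=\lfloor D/2\rfloor$, then $1+S\lambda_j\le2\rho(D/j)^{2\alpha/d}$ and $\sum_{j\le D}\log(D/j)\le D$, so $I\le D(\log2\rho+2\alpha/d)$. Otherwise $k\ge\frac14(S/\rho_1)^{d/2\alpha}$, and \eqref{Imat} gives $I\lesssim k$.
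\end{proof}

\begin{proof}[Proof of Theorem \ref{c}]
Take $h=h_0$. In both settings $|\theta|\le Rr+|\theta'|$, and $6\delta\le R/A^2$ whenever $\theta'$ is present. Parts \textbf{i)}, \textbf{iii)} and \textbf{iv)} follow from Lemmas \ref{reg}, \ref{mass} and \ref{hide}.

For \textbf{ii)}, let $|\theta|>Rk^{-1/3}/\log\rho=16Rk^{-1/3}/A^2$. Then $r\ge k^{-1/3}/A^2$ or $|\theta'|\ge6\delta k^{-1/3}$. In either case \eqref{f} gives $f^2\ge k^{1/3}/2$. So with probability tending to one, $f>\xi$ at all such points. The claim follows from \eqref{lik}, since $f$ strictly increases along rays.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equi}]
We have $\G_{Ou}=\G_u\circ O^{-1}$. By equivariance, the hitting probability is unchanged if $u$ is replaced by $Ou$, where $O$ is a uniformly random orthogonal map fixing $z(\vartheta_1)$. If $z(\vartheta_1)=0$, apply \eqref{hit}.

Otherwise let $P$ be the orthogonal projection onto $z(\vartheta_1)^\perp$. Then $POu$ is uniform on a sphere of radius at least $1/2$ in a space of dimension $k-1$. If $\theta\in\C_{Ou}(s)$, the ray through $Pz(\theta)$ meets $B(POu,s)$. For fixed $\theta$ this has probability at most $(2s)^{k-2}$ by Lemma \ref{vol}. Now use \eqref{couple}.
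\end{proof}

\begin{proof}[Proof of Corollary \ref{np}]
Use $\chi(s)=10s^3-15s^4+6s^5$ on $[0,1]$. This affects only the smoothness of $\ell$, which is now $C^2$, and it makes \eqref{f} computable in polynomial time once $u$ is known. By \cite{S96}, there are $\beta>0$ and binary codes with $n$ message bits and length $D=O(n)$ for which encoding, and correction of $\beta D$ errors, take polynomial time. Choose $\rho=\Lambda^2$ so large that $4\gamma^2<\beta$.

Given a Boolean formula in $n$ variables with exactly one satisfying assignment, let $u\in\{\pm D^{-1/2}\}^D$ be the normalised codeword of that assignment. Each coordinate of wrong sign contributes at least $1/D$ to the squared distance from $u$. So decoding the signs of any $\theta\in\C_u(2\gamma)$ returns the assignment.

The following program, built from the formula alone, evaluates $\G_u(\theta)$. Decode the signs of $\theta$. If the result satisfies the formula, encode it to obtain $u$ and use \eqref{f}. Otherwise $\theta\notin\C_u(\gamma)$, and the program returns $\G_*(\theta)$. The data are pure noise and can be simulated to polynomially many digits.

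The assumed algorithm thus finds the unique satisfying assignment with probability at least $1/3$ in polynomial time. By the theorem of Valiant and Vazirani \cite{VV86}, this implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}\label{s:upper}

We condition on the design and put $g(\theta)=(\G(\theta)(X_i)-\G(\theta_0)(X_i))_{i\le N}\in\R^N$. This map is $\sqrt S$-Lipschitz. We write $s_j=S\lambda_j$.

\subsubsection{Resampling from the prior: part i)}

Draw $M$ independent points from the prior, and output one of them with probability proportional to its likelihood. Let $p=d\Pi(\cdot|\ZN)/d\Pi$. By Jensen's inequality over the other $M-1$ draws, the output has density at least
\[
\frac{Mp}{p+M-1}\ge p\Big(1-\frac pM\Big)
\]
with respect to $\Pi$. Therefore
\begin{equation}\label{sir}
\TV\le\int\min(1,p/M)\,d\Pi(\cdot|\ZN).
\end{equation}

Fix $\theta$, and let the data be generated from $\theta$. Put $m(\tilde\theta)=g(\tilde\theta)-g(\theta)$. Then
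\[
\frac1{p(\theta)}=\int e^{\ip\varepsilon m-|m|^2/2}\,d\Pi\ge\int e^{\ip\varepsilon{m(\tilde\theta)}}e^{-S|\tilde\theta-\theta|^2/2}\,d\Pi(\tilde\theta).
\]
Let $\Phi(\theta)=\sum_jS\theta_j^2/(1+s_j)$. The measure $e^{-S|\tilde\theta-\theta|^2/2}d\Pi(\tilde\theta)$ has total mass $e^{-(I+\Phi(\theta))/2}$. Its normalisation $\nu$ is Gaussian, and $\bar m=\int m\,d\nu$ satisfies
\[
|\bar m|^2\le S\int|\tilde\theta-\theta|^2d\nu=\sum_j\Big(\frac{s_j}{1+s_j}+\frac{S\theta_j^2}{(1+s_j)^2}\Big)\le I+\Phi(\theta).
\]
Jensen's inequality gives $p(\theta)\le\exp\{(I+\Phi(\theta))/2-\ip\varepsilon{\bar m}\}$, and hence
\[
\E_\theta\,p(\theta)^{1/2}\le e^{(I+\Phi(\theta))/2}.
\]
Now $\int e^{\Phi/2}d\Pi=e^{I/2}$ and $\Phi(\theta_0)\le|\theta_0|^2_\Sigma\le I$. By Markov's inequality,
\[
\int P_\theta\big(p(\theta)>e^{12I}\big)\,d\Pi(\theta)\le e^{-5I},\qquad P_{\theta_0}\big(p(\theta_0)>e^{4I}\big)\le e^{-I}.
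\]
Since $p(\theta)/p(\theta_0)=dP_\theta/dP_{\theta_0}$, the first integral equals $\E_{\theta_0}[\Pi(p>e^{12I}|\ZN)/p(\theta_0)]$. It follows that $\E_{\theta_0}\Pi(p>e^{12I}|\ZN)\le2e^{-I}$. Taking $M=\lceil e^{13I}\rceil$ in \eqref{sir} completes the proof. \qed

\subsubsection{Discretisation}

Let $L=I/D\ge L_0$, with $L_0$ a large absolute constant. Up to an additive constant, the negative log-density of the posterior is
\[
U(\theta)=\tfrac12|g(\theta)|^2-\ip\varepsilon{g(\theta)}+\tfrac12|\theta|_\Sigma^2 .
\]
A sampler can evaluate differences of $U$. We have $\min U\le U(\theta_0)\le I/2$.

Tile $\R^D$ by closed cubes $Q$ of side $(SL)^{-1/2}$ and volume $v$, with centres $c_Q\in(SL)^{-1/2}\mathbb Z^D$. Let $\mathcal K$ be the family of cubes with $|c_Q|_\Sigma^2\le128I$. Put $n=|\mathcal K|$ and $\Delta=43D$.

\begin{lemma}\label{grid}
We have $n\le e^{I/2+128D}(3L)^D$. With probability at least $1-3e^{-I}$, the following hold.

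\textbf{i)} Every cube meeting $\{U\le\min U+2I\}$ belongs to $\mathcal K$, and $U$ oscillates by at most $\Delta$ on it.

\textbf{ii)} The cubes outside $\mathcal K$ have total posterior mass at most $e^{-I}$.
\end{lemma}

\begin{proof}
Put $x_Q=|c_Q|_\Sigma$ and $y_Q=|g(c_Q)|$. For $\beta\ge1$, since all $s_j\ge1$,
\begin{equation}\label{lattice}
\sum_Qe^{-x_Q^2/\beta}\le\prod_j\big(1+\sqrt{\pi\beta Ls_j}\big)\le e^{I/2}\big(3\sqrt{\beta L}\big)^D .
\end{equation}
The choice $\beta=L$ gives the bound on $n$. For $\beta\le16$ the right-hand side is at most $e^I$.

If $\theta\in Q$, then $|g(\theta)-g(c_Q)|$ and $|\theta-c_Q|_\Sigma$ are both at most $\zeta=\sqrt{D/L}=D/\sqrt I=\sqrt I/L$. The Gaussian process $\ip\varepsilon{g(\theta)-g(c_Q)}$, $\theta\in Q$, has increments dominated in $L^2$ by those of $\sqrt S\ip{\varepsilon'}{\theta-c_Q}$, where $\varepsilon'\sim\N(0,\Id_D)$. By the Sudakov--Fernique inequality, its expected supremum is at most $\zeta\sqrt D$. By the Borell--TIS inequality, the supremum exceeds its mean by $\zeta t$ with probability at most $e^{-t^2/2}$. (See Theorems 2.2.3 and 2.1.1 of \cite{AT07}.)

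Let $t_Q^2=4I+x_Q^2/4$, so that $\sum_Qe^{-t_Q^2/2}\le e^{-I}$ by \eqref{lattice}. With probability at least $1-3e^{-I}$, for all $Q$ simultaneously,
\[
\ip\varepsilon{g(c_Q)}\le t_Qy_Q,\qquad\sup_{\theta\in Q}|\ip\varepsilon{g(\theta)-g(c_Q)}|\le\zeta(\sqrt D+t_Q).
\]
On this event,
\[
U(c_Q)\ge y_Q^2/4-t_Q^2+x_Q^2/2=(x_Q^2+y_Q^2)/4-4I,
\]
and for $\theta\in Q$,
\begin{equation}\label{osc}
|U(\theta)-U(c_Q)|\le\zeta\big(x_Q+y_Q+\zeta+\sqrt D+t_Q\big)\le\zeta\big(2x_Q+y_Q+4\sqrt I\big).
\end{equation}
The last expression is at most $(x_Q^2+y_Q^2)/8+10\zeta^2+4\zeta\sqrt I\le(x_Q^2+y_Q^2)/8+I$. Hence
\[
\inf_QU\ge(x_Q^2+y_Q^2)/8-5I .
\]

A cube as in \textbf{i)} therefore has $x_Q^2+y_Q^2\le60I$. It lies in $\mathcal K$, and by \eqref{osc} the oscillation of $U$ on it is at most $2(\sqrt{300}+4)D\le\Delta$.

For \textbf{ii)}, the integral of $e^{-U}$ over the cubes outside $\mathcal K$ is at most $ve^{-3I}\sum_Qe^{-x_Q^2/16}\le ve^{-2I}$. Its integral over a cube containing a minimiser of $U$ is at least $ve^{-I/2-\Delta}\ge ve^{-I}$.
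\end{proof}

\subsubsection{Exploring from the mode: part ii)}

Let $\hat\theta$ be the given maximiser, and subtract a constant so that $U(\hat\theta)=0$. We work on the event of Lemma \ref{grid} and assume that the posterior is unimodal. Put $m=\lceil\sqrt n\rceil$.

\emph{The search.} Let $\mathcal E_1$ consist of one cube containing $\hat\theta$, and let $\beta_1\le\Delta$ be the value of $U$ at its centre. Given a family $\mathcal E_j$ of $j$ cubes, stop if $j=m$. Otherwise evaluate $U$ at the centres of all cubes that touch $\mathcal E_j$ and are not in it, and let $\beta_{j+1}$ be the least of these values. If $\beta_{j+1}>2I$, stop. Otherwise add a cube attaining $\beta_{j+1}$ to form $\mathcal E_{j+1}$. No centre needs to be evaluated twice, so this takes at most $3^Dm$ queries.

Let $\mathcal E$ be the final family, and let $\beta=\min(2I,\max_j\beta_j)$. Every $Q\in\mathcal E$ has $U(c_Q)\le\beta$, so Lemma \ref{grid}\,\textbf{i)} applies to it. Moreover, $|\mathcal E|=m$ or $\beta=2I$.

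\emph{Claim: $U\ge\beta-\Delta$ outside the cubes of $\mathcal E$.} Suppose $U(\theta)<\beta-\Delta$. Then $\beta>\Delta\ge\beta_1$, so $\beta\le\beta_{j+1}$ for some $j\ge1$. By unimodality the open set $\{U<\beta-\Delta\}$ is connected, so it contains a path from $\hat\theta$ to $\theta$. If $\theta$ were not covered by $\mathcal E_j$, this path would meet a cube $Q\notin\mathcal E_j$ that touches $\mathcal E_j$. Lemma \ref{grid}\,\textbf{i)} would then give $U(c_Q)<\beta\le\beta_{j+1}$, contradicting the definition of $\beta_{j+1}$. This proves the claim.

\emph{Rejection sampling.} Define an envelope equal to $e^{\Delta-U(c_Q)}$ on each $Q\in\mathcal E$, and to $e^{\Delta-\beta}$ on the other cubes of $\mathcal K$. By the claim, it dominates $e^{-U}$ almost everywhere on $\bigcup\mathcal K$. Put $V=v\sum_{Q\in\mathcal E}e^{-U(c_Q)}$. The envelope has mass at most $e^\Delta(V+nve^{-\beta})$, while $e^{-U}$ has mass at least $e^{-\Delta}V$ on $\bigcup\mathcal K$.

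If $|\mathcal E|=m$, then $V\ge mve^{-\beta}$. If $\beta=2I$, then $V\ge ve^{-\Delta}\ge nve^{-\beta}$, by the bound on $n$. In both cases $nve^{-\beta}\le\sqrt n\,V$. So rejection sampling produces an exact draw from the posterior conditioned on $\bigcup\mathcal K$, after at most $e^{2\Delta}(1+\sqrt n)$ trials on average.

We stop after $\lceil e^{D+2\Delta}(1+\sqrt n)\rceil$ trials, which fails with probability at most $e^{-D}$. The total number of queries is then at most $e^{CD}\sqrt n\le\exp\{I/4+C'D\log L\}$. The total error is at most $3e^{-I}+e^{-I}+e^{-D}\le5e^{-D}$. \qed

\subsection{Proof of Theorem \ref{sharp}}\label{s:sharp}

We first turn hitting time bounds into lower bounds for $T_{\mathfrak U}$. Consider a family in $\mathfrak M$ as in Lemma \ref{hide}. Suppose that, with probability tending to one, the posterior density strictly decreases along rays from $0$ and gives $\C_u(s)$ mass $1-o(1)$. Then the models lie in $\mathfrak U$, and the maximiser handed to the sampler is $0$ with probability $1-o(1)$. Treating the output as one more query, we find that any sampler with $T$ queries has
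\[
\int\E_u\TV\,d\sigma(u)\ge1-o(1)-(T+1)s^{k-1}.
\]
Hence, for large $k$,
\begin{equation}\label{lower}
T_{\mathfrak U}+1\ge\tfrac12s^{-(k-1)}.
\end{equation}

\emph{Part i).} Combine \eqref{lower} for $s=\gamma$ with Theorems \ref{a}, \ref{b} and \ref{upper}\,\textbf{i)}.

\emph{Part ii), the class $\mathfrak U$.} For either prior take $J=\{1,\dots,D\}$ and $h=h_1$, so that $\rho=S\lambda_D\to\infty$. As in the proof of Theorem \ref{b}, $I=D\log\rho+O(D)$. Lemmas \ref{reg}--\ref{hide} and \eqref{lower} give
\[
\log T_{\mathfrak U}\ge(1-o(1))D\log(1/\gamma)=(\tfrac14-o(1))I .
\]
Since $I/D\to\infty$, Theorem \ref{upper}\,\textbf{ii)} gives the matching upper bound.

\emph{Part ii), the class $\mathfrak M$.} For the upper bound, work on the event of Lemma \ref{grid} and evaluate $U$ at all $n$ centres of $\mathcal K$. The least value is at most $\min U+\Delta$. Keep the cubes whose centre value is within $I$ of the least one, and sample from their union by rejection with envelope $e^{\Delta-U(c_Q)}$. The acceptance probability is at least $e^{-2\Delta}$. On the discarded cubes of $\mathcal K$ we have $U\ge\min U+I-\Delta$, so their posterior mass is at most $ne^{2\Delta-I}\to0$. The cost is $n+e^{O(D)}\le e^{(1/2+o(1))I}$.

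For the lower bound, draw $\theta_0$ uniformly from $\{|\theta|_\Sigma^2\le I\}$, and let $\G=f/\sqrt N$ with $f(\theta)=\sqrt S\min(|\theta-\theta_0|,4\delta)$. A Gaussian integral gives
\[
\int e^{-3f^2/4}d\Pi\ge\int e^{-3S|\theta-\theta_0|^2/4}d\Pi\ge e^{-3I/4-I/2}.
\]
By \eqref{comp}, the posterior mass outside $B(\theta_0,4\delta)$ is at most $e^{2\xi^2-11I/4}$. Outside this ball $\G$ is constant. A fixed point lies in the ball with probability at most $4^D\det(S\Sigma)^{-1/2}\le6^De^{-I/2}$. The arguments for \eqref{couple} and \eqref{lower} now give $T_{\mathfrak M}+1\ge\frac126^{-D}e^{I/2}$.

\emph{Part iii).} Here $\rho=N/D$. For $\rho\ge\rho_0$ the claim is part i). So let $\rho\le\rho_0$, in which case we must show $\log T_{\mathfrak U}\asymp N^2/D$.

For the upper bound, let $\Gamma(\theta)=|\varepsilon-g(\theta)|$, so that $\ell_N=-\Gamma^2/2$. This function is $\sqrt N$-Lipschitz. By Gaussian concentration, $\Gamma$ is sub-Gaussian under the prior with variance proxy $\rho$. Its prior mean satisfies $\bar\Gamma\le|\varepsilon|+\sqrt N(1+|\theta_0|)\le C\sqrt N$ with probability at least $0.99$. Using $\Gamma^2\ge\bar\Gamma^2+2\bar\Gamma(\Gamma-\bar\Gamma)$ in the numerator and Jensen's inequality in the denominator,
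\[
\int p^2d\Pi=\frac{\int e^{-\Gamma^2}d\Pi}{\big(\int e^{-\Gamma^2/2}d\Pi\big)^2}\le\frac{e^{-\bar\Gamma^2+2\bar\Gamma^2\rho}}{e^{-\bar\Gamma^2-\rho}}\le e^{C'N^2/D}.
\]
By \eqref{sir}, $\lceil10e^{C'N^2/D}\rceil$ draws from the prior suffice.

For the lower bound, let $\eta=\min(\rho,1)/100$, $\beta=\sqrt{D\eta}$ and $x=\eta/(8C_1)$, with $C_1$ from Lemma \ref{vol}. Then $Dx^2\asymp N^2/D\to\infty$ and $\beta\to\infty$. Take $\theta_0=0$ and $\G_u=f/\sqrt N$, where
\[
f(\theta)=\beta\,\chi(4r-1)(1-y),\qquad y=\tfrac12(\ip\omega u-x)_+ .
\]
The Lipschitz constant of $f$ is at most $10\beta\le\sqrt N$. Lemma \ref{hide} applies with $s=\sqrt{1-x^2}$, for which $\C_u(s)=\{\ip\omega u\ge x\}$.

Work on the event $|\xi|\le\beta/4$, whose probability tends to one. Since $0\le r\partial_rf\le32\beta r^2$,
\[
-r\partial_r\log\pi(\theta|\ZN)=Dr^2+(f-\xi)\,r\partial_rf\ge(D-8\beta^2)r^2>0\qquad(r>0).
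\]
So the posterior density strictly decreases along rays. Normalise the likelihood to equal $1$ on $\{r\ge1/2,\,y=0\}$. It is then at most $e^{\beta^2}$ everywhere. By Lemma \ref{vol}, its prior integral over the complement of the cone is at most
\[
1+e^{\beta^2}(\sqrt e/2)^D\le2 .
\]
On $\{r\ge1/2\}$ the normalised log-likelihood equals $\frac12\beta y(2\beta-\beta y-2\xi)\ge\beta^2y/2$. On $\{r\ge1/2,\,\ip\omega u\ge2x\}$ it is therefore at least $\beta^2x/4=2C_1Dx^2$, and this set has prior mass at least $\frac12e^{-C_1Dx^2}$. So the cone has posterior mass at least $1-4e^{-C_1Dx^2}\to1$. By \eqref{lower}, $\log T_{\mathfrak U}\gtrsim Dx^2\asymp N^2/D$. \qed

\appendix
\section{Small ball and spherical cap estimates}

\begin{lemma}\label{vol}
Let $k\ge3$, $e_1\in\mathbb S^{k-1}$, $0<s\le1$ and $z\sim\N(0,\Id/k)$. Then
\begin{gather*}
\sigma\{u:\angle(u,e_1)\le\arcsin s\}\le s^{k-1},\qquad\sigma\{u:|u-e_1|\le s\}\ge(s/3)^k,\\
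\tfrac12s^k\le\Pr(|z|\le s)\le(\sqrt e\,s)^k .
\end{gather*}
There is an absolute constant $C_1\ge1$ such that $\sigma\{u:\ip u{e_1}\ge2x\}\ge e^{-C_1kx^2}$ for $k^{-1/2}\le x\le1/8$.
\end{lemma}

\begin{proof}
The area of the first cap is proportional to $s^{k-1}\int_0^1y^{k-2}(1-s^2y^2)^{-1/2}dy$. The integral increases with $s$, and $s=1$ gives a hemisphere. For the second bound, a maximal $s$-separated subset of the sphere has at most $(3/s)^k$ points, and the caps around them cover the sphere.

The Gaussian density decreases radially, so $\Pr(|z|\le s)\ge s^k\Pr(|z|\le1)\ge s^k/2$. Chernoff's bound gives $\Pr(|z|\le s)\le(s^2e^{1-s^2})^{k/2}$.

Finally, $\ip u{e_1}$ has density at least $c\sqrt k(1-y^2)^{k/2}$ on $[-1,1]$, for an absolute $c>0$. Integrate over $[2x,3x]$ and use $kx^2\ge1$.
\end{proof}

\end{document}
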